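\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hr}{\mathbf{H}}
\newcommand{\BMS}{m_{\mathrm{BMS}}}
\newcommand{\BR}{m_{\mathrm{BR}}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Dichotomy of Mohammadi-Oh at the Critical Exponent and for Groups of Divergence Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
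Let $\Gamma$ be a Zariski-dense discrete subgroup of $\mathbf{SO}^o(1,n+1)$ and let $U$ be an $m$-plane in the horospherical group. If the Bowen-Margulis-Sullivan measure is finite, the Burger-Roblin measure is $U$-ergodic if and only if $\delta_\Gamma\geq n-m$. We prove the case of equality, which answers a question of Dufloux. The main tool is a Mautner phenomenon for infinite measures. For an arbitrary Zariski-dense group of divergence type we prove ergodicity when $\delta_\Gamma>n-m$ and dissipativity when $\delta_\Gamma\leq (n-m)/2$. Examples show that the first threshold is optimal, and that the second is optimal if $m\geq2$ or $n=2$.
\end{abstract}

\section{Introduction}

\subsection{Statement of results}

Let $n\geq2$ and let $G=\mathbf{SO}^o(1,n+1)=KAN$ act on the real hyperbolic space $\Hr^{n+1}$. Throughout, $U$ is an $m$-plane in $N\simeq\R^n$, with $1\leq m\leq n-1$. A discrete subgroup $\Gamma$ of $G$, with growth exponent $\delta_\Gamma$, gives rise to two measures on $\Gamma\backslash G$. The Bowen-Margulis-Sullivan (BMS) measure is $A$-invariant, and the Burger-Roblin (BR) measure is $N$-invariant.

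For Zariski-dense groups with finite BMS measure, Dufloux \cite{Duf1} proved that the BMS measure is totally $U$-dissipative if $\delta_\Gamma\leq n-m$, and totally $U$-recurrent otherwise. Our first result completes the corresponding dichotomy for the BR measure. The critical exponent falls on the other side.

\begin{theoremA}
Let $\Gamma$ be a Zariski-dense discrete subgroup of $G$ with finite BMS measure. With respect to $U$, the BR measure is
\begin{itemize}
\item totally dissipative, and not ergodic, if $\delta_\Gamma<n-m$;
\item totally recurrent and ergodic if $\delta_\Gamma\geq n-m$.
\end{itemize}
\end{theoremA}

What is new here is the case $\delta_\Gamma=n-m$; the strict inequalities are treated in \cite{MO,MS}. We deduce that at the critical exponent the conditional measures of the BMS measure along $N$ project to singular measures on $N/U$ (Corollary \ref{cor.singular}), although by \cite{Duf1} these projections have full dimension.

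We then remove the finiteness assumption. The group $\Gamma$ is \emph{of divergence type} if its Poincar\'e series diverges at $\delta_\Gamma$. This holds whenever the BMS measure is finite, and it guarantees that the BMS and BR measures are canonically defined.

\begin{theoremB}
Let $\Gamma$ be a Zariski-dense discrete subgroup of $G$ of divergence type. With respect to $U$, the BR measure is either totally dissipative, or totally recurrent and ergodic. It is
\begin{itemize}
\item totally dissipative if $\delta_\Gamma\leq(n-m)/2$;
\item totally recurrent and ergodic if $\delta_\Gamma>n-m$.
\end{itemize}
\end{theoremB}

The gap between the two thresholds cannot be closed.

\begin{theoremC}
Each of the following occurs for some Zariski-dense discrete subgroup $\Gamma$ of $G$ of divergence type.
\begin{enumerate}
\item $\delta_\Gamma=n-m$, and the BR measure is totally $U$-dissipative.
\item (If $m\geq2$ or $n=2$.) $\delta_\Gamma$ is any prescribed number with $n-m<2\delta_\Gamma<n-m+1$, and the BR measure is $U$-ergodic.
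\item (If $m\geq2$.) $\delta_\Gamma>n-m$, and the BMS measure is totally $U$-dissipative.
\end{enumerate}
\end{theoremC}

So finiteness of the BMS measure cannot be dropped from either half of Theorem A, nor from the theorem of Dufloux. In $\Hr^3$ we obtain everything that the exponent can tell about a Zariski-dense group of divergence type: the BR measure is always dissipative for $\delta_\Gamma\leq1/2$, it is always ergodic for $\delta_\Gamma>1$, and both behaviours occur for every exponent in $(1/2,1]$. In higher dimension our examples do not cover every intermediate exponent, and for $m=1$, $n\geq3$ we do not prove that the threshold $(n-m)/2$ is optimal.

\subsection{Background and motivation}

Mohammadi and Oh \cite{MO} proved that the BR measure of a convex-cocompact hyperbolic $3$-manifold is $U$-ergodic when $\delta_\Gamma>1$. The strongest later results that we know of are the following.

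\begin{theorem}[Maucourant-Schapira \cite{MS}]\label{th.MS}
Let $\Gamma$ be Zariski-dense with finite BMS measure. If $\delta_\Gamma>n-m$, the BMS and BR measures are $U$-ergodic. If $\delta_\Gamma<n-m$, the $U$-orbit of BR-almost every point is divergent.
\end{theorem}

\begin{theorem}[Dufloux \cite{Duf2}]
Let $\Gamma$ be Zariski-dense and convex-cocompact, with $\delta_\Gamma=n-m$. Then the BR measure is $U$-recurrent.
\end{theorem}

Ergodicity in the latter situation is stated as an open question in \cite{Duf2}, where it is also explained why such groups exist in $\Hr^3$. The abstract of the journal version of \cite{MO} asserts ergodicity ``if and only if'' $\delta_\Gamma>1$, whereas the latest arXiv version claims only sufficiency. By Theorem A the condition is not necessary.

Like Mohammadi and Oh, we show that $U$-invariant sets are $N$-invariant. They use polynomial divergence and a window theorem, which rests on recurrence of the BMS measure along $U$. That recurrence fails at the critical exponent, by \cite{Duf1}. We use instead a general fact (Theorem \ref{th.mautner}): \emph{if the group of Euclidean motions of $N$ preserves a $\sigma$-finite measure which is totally $U$-recurrent, then $U$ and $N$ have the same invariant sets.} Its proof combines an $L^2$ average over directions, of the kind used in the Fourier-analytic proof of Marstrand's projection theorem, with the observation that recurrence concentrates ergodic averages on small sets.

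What remains is to decide recurrence. At the critical exponent we follow \cite{Duf2} in assuming that strips along $U$ have finite conditional measure and seeking a contradiction. We obtain it from a maximal inequality rather than from the Besicovitch-Federer theorem, so no compactness is needed. The groups of Theorem C are infinite free products, in which the Poincar\'e series is adjusted by moving a free factor. This is in the spirit of Peign\'e's exotic Schottky groups \cite{Peigne}.

Sections 2 and 3 contain preliminary material. Section 4 is devoted to the Mautner phenomenon, section 5 to Theorems A and B, and section 6 to Theorem C.

\section{Preliminaries}

\subsection{Notation}

We put
\[ k=n-m. \]
The group $N$ is written additively, $B_R$ is its closed ball of radius $R$ about $0$, and $\pi_V$ is the orthogonal projection onto a subspace $V$. We parametrize $A$ so that $a_{-t}ha_t=e^th$ for $h\in N$. The centralizer $M$ of $A$ in $K$ acts on $N$ by conjugation as $\mathbf{SO}(n)$, and we let $U_\theta=\theta U\theta^{-1}$ for $\theta\in M$. The Haar probability measure of $M$ is denoted by $\Prob$ or $\mathrm{d}\theta$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to multiplicative constants.

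From the volume of a neighbourhood of a great subsphere of the unit sphere we get, for $h\neq0$ and $r>0$,
\begin{equation}\label{eq.random}
\begin{aligned}
\Prob\{d(h,U_\theta)\leq r\}&\asymp\min(1,r/|h|)^k,\\
\Prob\{|\pi_{U_\theta}h|\leq r\}&\asymp\min(1,r/|h|)^m.
\end{aligned}
\end{equation}

\subsection{Recurrence and dissipativity}\label{ss.hopf}

Let $N$ act on the right, in a Borel way, on a standard Borel space $X$, preserving a $\sigma$-finite measure $\lambda$. For a Borel function $f\geq0$ let
\[ Sf(x)=\int_U f(xu)\dd u. \]
If $f,g,\Phi\geq0$ and $\Phi$ is $U$-invariant, Fubini's theorem gives
\begin{equation}\label{eq.sym}
\int\Phi\, f\, Sg\dd\lambda=\int\Phi\, g\, Sf\dd\lambda.
\end{equation}
Taking for $\Phi$ the indicator function of $\{Sf\leq c\}$, we see that if $g$ is integrable then $Sg<\infty$ almost everywhere on $\{f>0,\ Sf<\infty\}$. Hence, up to a null set, the set $\{Sg=\infty\}$ is the same for all integrable $g>0$. It is the conservative part in the Hopf decomposition.

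The measure $\lambda$ is \emph{totally recurrent} with respect to $U$ if this set is conull. In that case $Sf=\infty$ almost everywhere on $\{f>0\}$, for every $f\geq0$. The measure is \emph{totally dissipative} if this set is null. Since $N$ commutes with $U$, the conservative part is $N$-invariant. So if $\lambda$ is $N$-ergodic, one of the two cases holds.

\begin{lemma}\label{lem.growth}
Assume that $\lambda$ is totally $U$-dissipative and let $f\geq0$ be integrable. For almost every $x$,
\[ \limsup_{R\to\infty}\ R^{-k}\int_{U+B_R}f(xh)\dd h<\infty. \]
\end{lemma}

\begin{proof}
This is Wiener's maximal inequality on the space of $U$-orbits, and we prove it by the usual transference. Choose an integrable $g>0$ and put $\rho=g/Sg$, so that $\rho>0$ and $S\rho=1$ almost everywhere. For $U$-invariant $\Phi\geq0$ let $I(\Phi)=\int\Phi\rho\dd\lambda$. By \eqref{eq.sym}, $I(Sf)=\int f\dd\lambda$, and $I$ does not change if $\rho$ is replaced by one of its $N$-translates. Thus $I$ is $N$-invariant.

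Let $V=U^\perp$, and let $E$ be the $U$-invariant set of those $x$ for which $\int_{V\cap B_R}Sf(xv)\dd v>cR^k$ for some $R\leq R_0$. By the Hardy-Littlewood inequality in $V$,
\[ \int_{V\cap B_{R_0}}\mathbf 1_E(xv)\dd v\lesssim\frac1c\int_{V\cap B_{2R_0}}Sf(xv)\dd v \]
for every $x$. Applying $I$ gives $I(\mathbf 1_E)\lesssim c^{-1}\int f\dd\lambda$. Let $R_0\to\infty$, then $c\to\infty$.
\end{proof}

\section{Patterson-Sullivan theory}

In this section $\Gamma$ is a Zariski-dense discrete subgroup of $G$ of divergence type, $\delta=\delta_\Gamma$ and $X=\Gamma\backslash G$. Facts quoted without reference are in \cite[Chapter 1]{Roblin}.

\subsection{The Patterson-Sullivan measure}

Let $o$ be the point fixed by $K$ and put $\|g\|=d(o,go)$. The Busemann function is $b_\xi(z,z')=\lim_{z''\to\xi}\big(d(z,z'')-d(z',z'')\big)$. The Patterson-Sullivan measure is the unique probability measure $\mu$ on $\partial\Hr^{n+1}$ such that
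\begin{equation}\label{eq.conformal}
\mu(\gamma E)=\int_E e^{-\delta b_\xi(\gamma^{-1}o,o)}\dd\mu(\xi)\qquad(\gamma\in\Gamma).
\end{equation}
It has no atoms. Let $\mathcal O_r(\gamma)$ be the set of $\xi$ such that the ray $[o,\xi)$ passes within distance $r$ of $\gamma o$. Almost every $\xi$ is conical, that is, for some $r$ it lies in infinitely many $\mathcal O_r(\gamma)$. We have
\begin{equation}\label{eq.shadow}
\mu(\mathcal O_r(\gamma))\leq e^{2\delta r}e^{-\delta\|\gamma\|},
\end{equation}
and by Sullivan's shadow lemma $\mu(\mathcal O_r(\gamma))\asymp e^{-\delta\|\gamma\|}$ for any fixed large $r$.

\subsection{The BMS and BR measures}

Let $g^\pm=\lim_{t\to\pm\infty}ga_to$, and let $\tilde\mu$ be the right $M$-invariant probability measure on $K$ whose image under $\kappa\mapsto\kappa^-$ is $\mu$. Define a Radon measure on $N$ by
\[ \mathrm d\sigma_g(h)=e^{\delta b_{(gh)^+}(o,gho)}\dd\mu((gh)^+). \]
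It depends only on $x=\Gamma g$, and
\begin{equation}\label{eq.equiv}
\begin{gathered}
\sigma_{xh}(B)=\sigma_x(h+B),\qquad \sigma_{x\theta}(B)=\sigma_x(\theta B\theta^{-1}),\\
\sigma_{xa_{-t}}(B)=e^{-\delta t}\sigma_x(e^tB).
\end{gathered}
\end{equation}
In the coordinates $g=\kappa a_th$, the two measures
\[ e^{-\delta t}\dd h\dd t\dd\tilde\mu(\kappa),\qquad e^{-\delta t}\dd\sigma_{\kappa a_t}(h)\dd t\dd\tilde\mu(\kappa) \]
on $G$ are $\Gamma$-invariant. They induce the Radon measures $\BR$ and $\BMS$ on $X$. The first is $MN$-invariant and the second is $MA$-invariant. By the Hopf-Tsuji-Sullivan theorem, the geodesic flow on $X/M$ is conservative for $\BMS$, and hence so is its time-one map.

The formulas show that $\BR$ and $\BMS$ have the same $N$-invariant null sets. For a Borel set $E\subset X$, let $\sigma_x^E$ be the restriction of $\sigma_x$ to $\{h\,;\,xh\in E\}$. Unfolding to $G$ and applying Fubini's theorem on each $N$-orbit, we get
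\begin{equation}\label{eq.transport}
\int_X\sigma_x^E(B_1)\dd\BR(x)=\Leb(B_1)\,\BMS(E).
\end{equation}

\begin{theorem}[\cite{Winter,Kim}]\label{th.N}
If $\Gamma$ is Zariski-dense and of divergence type, $\BR$ is $N$-ergodic.
\end{theorem}

When $\BMS$ is finite, which is all that Theorem A requires, this is due to Winter \cite{Winter}. In general it is the rank one case of Kim's description of the $N$-ergodic components of $\BR$ \cite{Kim}; there is only one component because $MAN$ is connected. Ergodicity under $MN$ is \cite[Corollaire 2.3]{Roblin}.

An ergodic and totally dissipative measure is carried by a single orbit, and $U$-orbits are $\BR$-null since $m<n$. So $\BR$ cannot be both $U$-ergodic and totally $U$-dissipative.

\subsection{Divergent orbits}

For $\kappa\in K$, the \emph{chart of $\kappa$} is the identification of $\Hr^{n+1}$ with the upper half-space $N\times(0,\infty)$ in which $\kappa ha_to=(h,e^{-t})$. In this chart $\kappa^-=\infty$ and $\kappa\theta Uo=U_\theta\times\{1\}$. We write $y_\gamma\in N$ for the horizontal coordinate of $\gamma o$. Recall that
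\begin{equation}\label{eq.distance}
\cosh d\big((y,s),(y',s')\big)=1+\frac{|y-y'|^2+(s-s')^2}{2ss'}.
\end{equation}
The next lemma follows directly from \eqref{eq.distance} and \eqref{eq.random}.

\begin{lemma}\label{lem.hit}
Let $r>0$, $\kappa\in K$, $\xi=\kappa^-$ and $\gamma\in G$. The implied constants below depend only on $r$ and $n$.
\begin{enumerate}
\item If $|b_\xi(\gamma o,o)|\leq r$, then $\gamma o$ has height $\asymp1$ and $1+|y_\gamma|\asymp e^{\|\gamma\|/2}$.
\item If $d(\kappa\theta Uo,\gamma o)\leq r$, then $|b_\xi(\gamma o,o)|\leq r$ and $d(y_\gamma,U_\theta)\leq e^r$. The set of such $\theta$ has probability $\lesssim e^{-k\|\gamma\|/2}$.
\end{enumerate}
\end{lemma}

The orbit $xU$ is \emph{divergent} if $u\mapsto xu$ is a proper map. For $x=\Gamma\kappa$, this means that for each $r$ only finitely many $\gamma\in\Gamma$ satisfy $d(\kappa Uo,\gamma o)\leq r$. Suppose that this holds for $\tilde\mu$-almost every $\kappa$. Since $\kappa a_thU=\kappa Ua_th$, the orbit of $\BR$-almost every point is then divergent, and so $\BR$ is totally dissipative.

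\section{A Mautner phenomenon for infinite measures}

\subsection{Statement}

\begin{theorem}\label{th.mautner}
Let $MN\simeq\mathbf{SO}(n)\ltimes\R^n$ act in a Borel way on a standard Borel space $X$, preserving a $\sigma$-finite measure $\lambda$. If $\lambda$ is totally recurrent with respect to $U$, then every $U$-invariant element of $L^\infty(\lambda)$ is $N$-invariant.
\end{theorem}

\subsection{Proof}

We use the standard fact that $MN$ acts strongly continuously on $L^1(\lambda)$ and $L^2(\lambda)$. Let $\omega(v)=e^{-\pi|v|^2}$. For $\theta\in M$ and $T>0$ consider the average
\[ \Av_T^\theta f(x)=\int_{U_\theta}f(x\cdot Tv)\,\omega(v)\dd v. \]
It is a contraction of $L^1$ and of $L^2$. The first lemma is where recurrence enters.

\begin{lemma}\label{lem.L1}
Let $f\in L^1\cap L^2$ and assume that
\begin{equation}\label{eq.L2}
\sup_{T>0}\ T^m\int_M\|\Av_T^\theta f\|_2^2\dd\theta<\infty.
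\end{equation}
Then $\int_M\|\Av^\theta_Tf\|_1\dd\theta\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Fix $c>0$ and let $E_T^\theta=\{T^m\Av_T^\theta|f|>c\}$. By Markov's inequality, $\lambda(E^\theta_T)\leq T^m\|f\|_1/c$. The Cauchy-Schwarz inequality on $E_T^\theta$ gives
\begin{equation}\label{eq.split}
\|\Av_T^\theta f\|_1\leq\big(\|f\|_1/c\big)^{1/2}\,T^{m/2}\|\Av_T^\theta f\|_2+\varepsilon_T(\theta),
\end{equation}
where, using the invariance of $\lambda$,
\begin{align*}
\varepsilon_T(\theta)&=\int_{X\setminus E_T^\theta}\Av_T^\theta|f|\dd\lambda\\
&=\int_X\int_{U_\theta}|f(x)|\,\omega(v)\,\mathbf 1\{x\cdot(-Tv)\notin E_T^\theta\}\dd v\dd\lambda(x).
\end{align*}
Since $\lambda$ is $M$-invariant, it is totally recurrent with respect to $U_\theta$. So for almost every $x$ with $f(x)\neq0$ we have $\int_{U_\theta}|f(xu)|\dd u=\infty$. For such an $x$ and every $v\in U_\theta$, Fatou's lemma shows that
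\[ T^m\Av_T^\theta|f|\big(x\cdot(-Tv)\big)=\int_{U_\theta}|f(xu)|\,\omega(v+u/T)\dd u\longrightarrow\infty. \]
By dominated convergence, $\varepsilon_T(\theta)\to0$ for each $\theta$. Also $\varepsilon_T(\theta)\leq\|f\|_1$. Integrating \eqref{eq.split} over $M$ and using \eqref{eq.L2}, we obtain
\[ \limsup_{T\to\infty}\int_M\|\Av_T^\theta f\|_1\dd\theta\lesssim c^{-1/2}, \]
with a constant independent of $c$. Let $c\to\infty$.
\end{proof}

\begin{lemma}\label{lem.L2}
Let $g\in L^1\cap L^2$, and let $\psi$ be a Schwartz function on $N$ whose Fourier transform vanishes near $0$. Then $f(x)=\int_Ng(xh)\psi(h)\dd h$ satisfies \eqref{eq.L2}.
\end{lemma}

\begin{proof}
Let $\nu$ be the spectral measure of $f$ for the unitary representation of $N$, so that $\langle f(\cdot\,h),f\rangle=\int e^{2\pi i\langle h,\zeta\rangle}\dd\nu(\zeta)$. It is finite, and it is supported in $\{|\zeta|\geq r\}$ for some $r>0$. The Gaussian $\omega$ on $U_\theta$ is its own Fourier transform, so
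\[ \|\Av_T^\theta f\|_2^2=\int e^{-2\pi T^2|\pi_{U_\theta}\zeta|^2}\dd\nu(\zeta). \]
For $|\zeta|\geq r$, the second estimate in \eqref{eq.random} gives
\[ \int_Me^{-2\pi T^2|\pi_{U_\theta}\zeta|^2}\dd\theta\lesssim\sum_{j\geq1}e^{-2\pi(j-1)^2}\Big(\frac{j}{Tr}\Big)^m\lesssim(Tr)^{-m}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.mautner}]
Let $F\in L^\infty$ be $U$-invariant, and let $g,\psi,f$ be as in Lemma \ref{lem.L2}. The function $F_\theta(x)=F(x\theta)$ is $U_\theta$-invariant. Hence, for every $T$,
\[ \Big|\int fF_\theta\dd\lambda\Big|=\Big|\int(\Av_T^\theta f)F_\theta\dd\lambda\Big|\leq\|F\|_\infty\|\Av_T^\theta f\|_1. \]
By the two lemmas, the left side vanishes for almost every $\theta$. It is continuous in $\theta$, because $\int fF_\theta\dd\lambda=\int f(x\theta^{-1})F(x)\dd\lambda(x)$. Therefore $\int fF\dd\lambda=0$.

In other words, the bounded continuous function $\phi(h)=\int g(xh)F(x)\dd\lambda(x)$ satisfies $\int_N\phi\psi=0$ for every $\psi$ as above. Its Fourier transform is thus supported at the origin. So $\phi$ is a polynomial, and being bounded it is constant. As $g\in L^1\cap L^2$ is arbitrary, $F$ is $N$-invariant.
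\end{proof}

\section{Dynamics of the Burger-Roblin measure}

Again $\Gamma$ is Zariski-dense and of divergence type, $\delta=\delta_\Gamma$ and $X=\Gamma\backslash G$. Theorems \ref{th.N} and \ref{th.mautner}, together with section \ref{ss.hopf}, give the following alternative.

\begin{corollary}\label{cor.alternative}
With respect to $U$, either $\BR$ is totally dissipative, or it is totally recurrent and ergodic.
\end{corollary}

\subsection{Recurrence}

\begin{lemma}\label{lem.strip}
Assume that $\BR$ is totally $U$-dissipative and that $\BMS(E)<\infty$. There is a constant $c<\infty$ such that, for $\BMS$-almost every $x$,
\[ \limsup_{R\to\infty}R^{-k}\sigma_x^E(U+B_R)=c. \]
\end{lemma}

\begin{proof}
The function $f(x)=\sigma_x^E(B_1)$ is $\BR$-integrable by \eqref{eq.transport}, and
\[ \Leb(B_1)\,\sigma_x^E(U+B_R)\leq\int_{U+B_{R+1}}f(xh)\dd h. \]
By Lemma \ref{lem.growth}, the upper limit is finite $\BR$-almost everywhere. It is an $N$-invariant function of $x$, so by Theorem \ref{th.N} it equals a constant outside an $N$-invariant $\BR$-null set. This set is also $\BMS$-null.
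\end{proof}

\begin{proposition}\label{prop.critical}
If $\BMS$ is finite and $\delta=k$, then $\BR$ is not totally $U$-dissipative.
\end{proposition}

\begin{proof}
Assume that it is, and let $c$ be given by Lemma \ref{lem.strip} with $E=X$. By Poincar\'e recurrence, every Borel function $F:X\to[0,\infty]$ satisfies
\begin{equation}\label{eq.poincare}
F(x)\leq\limsup_{j\to\infty}F(xa_{-j})\qquad\text{for $\BMS$-almost every }x.
\end{equation}
Take $F(x)=\sigma_x(U+B_1)$. By \eqref{eq.equiv}, $F(xa_{-j})=e^{-kj}\sigma_x(U+B_{e^j})$, so $F\leq c$ almost everywhere. Since $\BMS$ is $M$-invariant, \eqref{eq.random} gives, for almost every $x$,
\[ c\geq\int_MF(x\theta)\dd\theta=\int_N\Prob\{d(h,U_\theta)\leq1\}\dd\sigma_x(h)\gtrsim\int_N\frac{\mathrm d\sigma_x(h)}{(1+|h|)^k}. \]
The last integral being finite, dominated convergence shows that $R^{-k}\sigma_x(B_R)\to0$ as $R\to\infty$. That is, $\sigma_{xa_{-j}}(B_1)\to0$. Applying \eqref{eq.poincare} again, we get $\sigma_x(B_1)=0$ almost everywhere. This is absurd, because $0$ lies in the support of $\sigma_x$ for $\BMS$-almost every $x$.
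\end{proof}

\begin{proposition}\label{prop.super}
If $\delta>k$, then $\BR$ is not totally $U$-dissipative.
\end{proposition}

\begin{proof}
Let $E$ be an $M$-invariant compact set with $\BMS(E)>0$. For $j\geq1$ let
\[ E_j=\{y\in E\cap Ea_{-j}\ ;\ \sigma_y^{Ea_{-j}}(B_2)\leq j^{-2}\}. \]
If $\sigma_z^{E_j}(B_1)>0$, then $y=zh$ lies in $E_j$ for some $h\in B_1$. Hence $z\in EB_1$ and $\sigma_z^{E_j}(B_1)\leq\sigma_y^{E_j}(B_2)\leq j^{-2}$. By \eqref{eq.transport},
\[ \Leb(B_1)\,\BMS(E_j)\leq j^{-2}\,\BR(EB_1). \]
Since $\BMS$ is $A$-invariant, the Borel-Cantelli lemma shows that almost every $x$ satisfies $xa_{-j}\notin E_j$ for all large $j$. By conservativity, almost every $x\in E$ satisfies $xa_{-j}\in E$ for infinitely many $j$. For those $j$ which are large enough, \eqref{eq.equiv} gives
\[ \sigma_x^E(B_{2e^j})=e^{\delta j}\,\sigma_{xa_{-j}}^{Ea_{-j}}(B_2)>j^{-2}e^{\delta j}. \]
As $\delta>k$, the conclusion of Lemma \ref{lem.strip} fails.
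\end{proof}

\subsection{Dissipativity}

\begin{proposition}\label{prop.sub}
If $\delta\leq k/2$, then for every $\kappa\in K$ and almost every $\theta\in M$ the orbit $\Gamma\kappa\theta U$ is divergent. In particular $\BR$ is totally $U$-dissipative.
\end{proposition}

\begin{proof}
Let $\xi=\kappa^-$, let $r$ be an integer large enough for the shadow lemma, and let $\mathcal W=\{\gamma\in\Gamma\,;\,|b_\xi(\gamma o,o)|\leq r\}$. A geodesic meets the region $\{|b_\xi(\cdot,o)|\leq2r\}$ in at most two segments, whose lengths are bounded in terms of $r$. So it passes within distance $r$ of $\gamma o$ for a bounded number of $\gamma\in\mathcal W$. The shadows $\mathcal O_r(\gamma)$, $\gamma\in\mathcal W$, thus have bounded overlap, and
\[ \sum_{\gamma\in\mathcal W}e^{-k\|\gamma\|/2}\leq\sum_{\gamma\in\mathcal W}e^{-\delta\|\gamma\|}\lesssim\sum_{\gamma\in\mathcal W}\mu(\mathcal O_r(\gamma))<\infty. \]
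Lemma \ref{lem.hit} and the Borel-Cantelli lemma finish the proof.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorems A and B]
Theorem B follows from Corollary \ref{cor.alternative} and Propositions \ref{prop.super} and \ref{prop.sub}. In Theorem A, the case $\delta>k$ is contained in Theorem B, the case $\delta=k$ follows from Corollary \ref{cor.alternative} and Proposition \ref{prop.critical}, and the case $\delta<k$ is the second assertion of Theorem \ref{th.MS}.
\end{proof}

The following consequence was known for convex-cocompact groups \cite{Duf2}.

\begin{corollary}\label{cor.singular}
Assume that $\BMS$ is finite and $\delta=n-m$. For $\BMS$-almost every $x$, the push-forward of $\sigma_x$ to $N/U$ is carried by a Lebesgue null set.
\end{corollary}

\begin{proof}
By \cite[Theorem 4.1 and \S3.4.3]{Duf1}, there is a Borel set $\Omega$ of full BMS measure which meets each $U$-orbit at most once. If $\Omega U$ had positive BR measure, ergodicity would force the natural map $\Omega U\to\Omega$ to be almost everywhere constant, and some $U$-orbit would have positive measure. So $\BR(\Omega U)=0$. The $U$-invariant set $\{h\,;\,xh\in\Omega U\}$ is therefore Lebesgue null for $\BR$-almost every $x$. This condition on $x$ is $N$-invariant, so it holds $\BMS$-almost everywhere. Finally, the same set has full $\sigma_x$-measure for $\BMS$-almost every $x$.
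\end{proof}

\section{Groups with infinite BMS measure}

We now prove Theorem C. Fix $\delta>0$ and, for any discrete group $L$, put
\[ P(L)=\sum_{\alpha\in L}e^{-\delta\|\alpha\|}. \]

\subsection{Free products}\label{ss.free}

Half-spaces $H$ will be closed and will not contain $o$. We write $\overline H$ for the closure in $\Hr^{n+1}\cup\partial\Hr^{n+1}$, and $\partial_\infty H=\overline H\cap\partial\Hr^{n+1}$. We say that $H$ is \emph{free} for a group $\Gamma'$ if $\gamma(H\cup\{o\})\subset H^c$ for all $\gamma\in\Gamma'\setminus\{e\}$. A group $L$ is \emph{carried} by $H$ if $\alpha(H^c)\subset H$ for all $\alpha\in L\setminus\{e\}$.

Let $P(\Gamma')<\infty$ and let $H$ be free for $\Gamma'$. Choose half-spaces $H',H''\subset H$ such that $\overline{H^c}$, $\overline{H'}$ and $\overline{H''}$ are pairwise disjoint. There is $C_0$ such that any geodesic joining two of these three sets passes within distance $C_0$ of $o$. Put $C_1=e^{2\delta C_0}$.

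Let $L$ be carried by $H'$. A \emph{reduced word} is a product of letters taken alternately from $\Gamma'\setminus\{e\}$ and $L\setminus\{e\}$. By induction on its length, a non-empty reduced word maps $H''\cup\{o\}$ into $H'$ if its first letter is in $L$, and into $H^c$ otherwise. So the two groups generate their free product $\Gamma'*L$, and $H''$ is free for it. Moreover, the elements of $(\Gamma'*L)\setminus\Gamma'$ map $H''\cup\{o\}$ into $\Gamma'H'$.

If $w_1$ is a prefix of the reduced word $w$, possibly equal to $w$, and if $z\in\overline{H''}\cup\{o\}$, then
\begin{equation}\label{eq.pass}
[o,wz]\text{ passes within distance $C_0$ of }w_1o.
\end{equation}
Indeed, either $w_1o$ is an endpoint, or $w_1^{-1}o$ and $w_1^{-1}wz$ lie in two different sets among the three. In particular $\|w_1w_2\|\geq\|w_1\|+\|w_2\|-2C_0$ when the word $w_1w_2$ is reduced.

For $\tau\geq0$ let $g_\tau$ be the translation of length $\tau$, towards $H'$, along the perpendicular from $o$ to $H'$. The group $L_\tau=g_\tau Lg_\tau^{-1}$ is carried by $g_\tau H'$, hence by $H'$. For $z\in H'$ the angle at $o$ between $g_\tau^{-1}o$ and $z$ is obtuse, so $d(g_\tau^{-1}o,z)=\tau+d(o,z)+O(1)$. Using this twice, we get
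\begin{equation}\label{eq.slide}
\|g_\tau\alpha g_\tau^{-1}\|=\|\alpha\|+2\tau+O(1)\qquad(\alpha\in L\setminus\{e\}),
\end{equation}
with an absolute implied constant.

\begin{lemma}\label{lem.tune}
Let $P(\Gamma')<Q\leq P(L)<\infty$. There is $\tau\geq0$ such that $P(\Gamma'*L_\tau)=Q$. For this $\tau$,
\[ P(L_\tau)-1\asymp e^{-2\delta\tau}(P(L)-1)\asymp1, \]
with constants independent of $L$.
\end{lemma}

\begin{proof}
Let $Z_j(\tau)$ be the contribution to $P(\Gamma'*L_\tau)$ of the reduced words with $j$ letters. By \eqref{eq.pass}, $Z_{j+l}\leq C_1Z_jZ_l$. By \eqref{eq.pass}, \eqref{eq.slide} and dominated convergence, each $Z_j$ is finite and continuous in $\tau$.

The sum $\sum_jZ_j$ is continuous as a function with values in $[1,\infty]$. Indeed it is lower semicontinuous, which suffices at points where it is infinite. At a point where it is finite, $C_1Z_j<1/2$ for some $j$. This inequality persists in a neighbourhood, where the series then converges uniformly.

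Put $p_\tau=P(L_\tau)-1$. By \eqref{eq.slide}, $p_\tau\asymp e^{-2\delta\tau}p_0$. Sorting words by their number of letters in $L_\tau$ gives
\[ p_\tau\leq P(\Gamma'*L_\tau)-P(\Gamma')\leq P(\Gamma')\sum_{j\geq1}\big(C_1^2P(\Gamma')p_\tau\big)^j. \]
So $P(\Gamma'*L_\tau)$ tends to $P(\Gamma')$ as $\tau\to\infty$. It is at least $Q$ for $\tau=0$, so it takes the value $Q$. When it does, the same inequalities bound $p_\tau$ from above and below.
\end{proof}

\subsection{The construction}\label{ss.construction}

Start from a Zariski-dense Schottky group $\Gamma_0$ of exponent less than $\delta$, and a half-space $H_0$ free for $\Gamma_0$. At stage $i\geq0$, apply section \ref{ss.free} with $\Gamma'=\Gamma_i$ and $H=H_i$. Choose $H'$ and $H''$, and put
\[ H_{i+1}=H'',\qquad Q=2^{i+1}C_1P(\Gamma_i). \]
In sections \ref{ss.ergodic} and \ref{ss.dissipative} we shall specify groups $L^{(q)}$ carried by $H'$, such that $P(L^{(q)})$ is finite and tends to infinity with $q$. For large $q$, Lemma \ref{lem.tune} provides $\tau=\tau(q)$, and $\tau(q)\to\infty$. We set
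\[ L=L^{(q)}_\tau,\qquad\Gamma_{i+1}=\Gamma_i*L,\qquad\text{so that }P(\Gamma_{i+1})=Q. \]
The integer $q$ is the last choice made at stage $i$. \emph{In estimates about stage $i$, constants may depend on all the earlier choices, but they depend neither on $q$ nor on the later stages.} We are therefore free to take $q$ as large as these estimates require.

Let $\Gamma=\bigcup_i\Gamma_i$. It is Zariski-dense. It is discrete, because $\Gamma\setminus\Gamma_0$ maps $o$ into the closed set $\Gamma_0H_0$, which does not contain $o$. The exponent of an increasing union is the supremum of the exponents \cite{Sullivan}, so $\delta_\Gamma\leq\delta$. Since $P(\Gamma)=\infty$, the group $\Gamma$ has exponent $\delta$ and is of divergence type. Let $\mu$ be its Patterson-Sullivan measure.

\begin{lemma}\label{lem.coding}
Fix $i$. For $\mu$-almost every $\xi$ there is a unique $w(\xi)\in\Gamma_i*L$ such that $\xi\in w(\xi)\,\partial_\infty H_{i+1}$. For any set $\mathcal W$ of reduced words,
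\begin{equation}\label{eq.prefix}
\mu\{\xi\ ;\ w(\xi)\text{ has a prefix in }\mathcal W\}\leq C_1\sum_{w\in\mathcal W}e^{-\delta\|w\|}.
\end{equation}
There are an integer $J$ and a finite set $\mathcal F\subset\Gamma_i$ containing $e$, both independent of $q$, such that the following holds outside a set of measure at most $2^{-i}$: the word $w(\xi)$ has at most $J$ letters, at least one of them is in $L$, and those in $\Gamma_i$ belong to $\mathcal F$.
\end{lemma}

\begin{proof}
For almost every $\xi$ there is an integer $r$ such that $\xi\in\mathcal O_r(\gamma)$ for infinitely many $\gamma\in\Gamma$. Each of these points $\gamma o$ lies in $w(H_{i+1}\cup\{o\})$ for some $w\in\Gamma_{i+1}$, and then $\xi\in\mathcal O_{r+C_0}(w)$ by \eqref{eq.pass}. Since $P(\Gamma_{i+1})<\infty$, \eqref{eq.shadow} and the Borel-Cantelli lemma show that almost surely only finitely many $w$ occur. So infinitely many of the $\gamma o$ lie in a single $wH_{i+1}$, and $\xi\in w\,\partial_\infty H_{i+1}$. The word $w$ is unique because the sets $w\overline{H_{i+1}}$ are disjoint. Inequality \eqref{eq.prefix} follows from \eqref{eq.pass} and \eqref{eq.shadow}.

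By \eqref{eq.conformal} and \eqref{eq.pass},
\[ e^{-\delta\|w\|}\mu(\partial_\infty H_{i+1})\leq\mu(w\,\partial_\infty H_{i+1})\leq C_1e^{-\delta\|w\|}\mu(\partial_\infty H_{i+1}). \]
Summing the first inequality gives $\mu(\partial_\infty H_{i+1})\leq1/Q$. The second then gives $\mu\{w(\xi)\in\Gamma_i\}\leq C_1P(\Gamma_i)/Q=2^{-i-1}$.

Next, $Z_j\leq Q/J$ for some $j\in\{1,\dots,J\}$. By \eqref{eq.prefix}, $w(\xi)$ has more than $J$ letters with probability at most $C_1Q/J$. Likewise, it has a letter in $\Gamma_i\setminus\mathcal F$ with probability at most $C_1^2Q\sum_{\gamma\in\Gamma_i\setminus\mathcal F}e^{-\delta\|\gamma\|}$. Take $J$ and $\mathcal F$ large.
\end{proof}

We call $\xi$ \emph{$i$-regular} if $w(\xi)$ has the three properties listed in the lemma. Almost every $\xi$ is $i$-regular for all large $i$.

\begin{lemma}\label{lem.BMS}
If $q$ is large enough at each stage, then for every proper subspace $V$ of $N$ there is a set $\Omega$ of full BMS measure such that $\Omega\cap\Omega v=\emptyset$ for all $v\in V\setminus\{0\}$. In particular $\BMS$ is totally $V$-dissipative in the sense of \cite{Duf1}.
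\end{lemma}

\begin{proof}
Since $L$ is carried by $g_\tau H'$, the $i$-regular points lie in the balls $\gamma g_\tau\partial_\infty H'$, $\gamma\in\mathcal F$. Their diameters tend to $0$ as $q\to\infty$. So we may arrange that the sum of these diameters, each raised to the power $1/(i+1)$, is at most $2^{-i}$. Then $\mu$ is carried by a Borel set $E$ of Hausdorff dimension $0$, which we may take to be $\Gamma$-invariant.

For any $g\in G$, the set $\{h\neq0\,;\,(gh)^+\in E\}$ has dimension $0$. By \eqref{eq.random} it misses $\theta V\theta^{-1}$ for almost every $\theta$. Let $\Omega$ be the set of $\Gamma g$ such that $g^+\in E$ and $(gv)^+\notin E$ for all $v\in V\setminus\{0\}$. As $\BMS$ is $M$-invariant, $\Omega$ has full measure.
\end{proof}

\subsection{Ergodic examples with small exponent}\label{ss.ergodic}

We prove part 2 of Theorem C. Let $k<2\delta<k+1$.

Let $\mathcal G=\R^k\times(\R/2\pi\Z)$, and write $|\alpha|$ for the flat distance from $\alpha=(s,\varphi)$ to $0$. We let $\mathcal G$ act by similarities on $\R^n$, hence by isometries on the upper half-space.
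\begin{itemize}
\item If $m\geq2$, write $\R^n=\mathbf C\times\R^k\times\R^{m-2}$, and put $\alpha(z,y,y')=(e^{\sqrt{-1}\varphi}z,y+s,y')$ and $\zeta=(1,0,0)$.
\item If $n=2$, so that $k=1$, write $\R^2=\mathbf C$, and put $\alpha z=e^{s+\sqrt{-1}\varphi}z$ and $\zeta=1$.
\end{itemize}
Let $\Psi(\alpha)$ be $|\alpha\zeta-\zeta|^2$ divided by the similarity ratio of $\alpha$. In the first case $\Psi(\alpha)\asymp|\alpha|^2$. In the second case $\Psi(\alpha)=2(\cosh s-\cos\varphi)$, which is $\asymp|\alpha|^2$ for $|\alpha|\leq1$ and $\asymp e^{|\alpha|}$ otherwise.

Let $L^{(q)}$ consist of the elements of $\mathcal G$ whose coordinates are multiples of $2\pi/q$. For a small constant $c$, the open half-ball of radius $c/q$ about $\zeta$ is disjoint from its other $L^{(q)}$-translates. Identify $\Hr^{n+1}$ with the upper half-space so that $H'$ is the complement of this half-ball and $o$ lies vertically above $\zeta$. Then $L^{(q)}$ is carried by $H'$.

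The point $g_\tau^{-1}o$ lies above $\zeta$ at height $\asymp1/D$, where $D=qe^\tau$. We label the elements of $L^{(q)}_\tau$ by those of $L^{(q)}$. Formula \eqref{eq.distance} gives
\begin{equation}\label{eq.length}
e^{\|\alpha\|}\asymp D^2\,\Psi(\alpha)\qquad(\alpha\in L_\tau^{(q)}\setminus\{e\}).
\end{equation}
Since $k<2\delta<k+1$, the function $\Psi^{-\delta}$ is integrable on $\mathcal G$. Comparing sums with integrals, we get for $0<\varepsilon<1$
\begin{equation}\label{eq.weights}
\begin{gathered}
P(L_\tau^{(q)})-1\asymp q^{k+1}D^{-2\delta},\\
\sum_{0<|\alpha|\leq\varepsilon}e^{-\delta\|\alpha\|}\lesssim\varepsilon^{k+1-2\delta}q^{k+1}D^{-2\delta}.
\end{gathered}
\end{equation}
For $\tau=0$ this shows that $P(L^{(q)})$ is finite and tends to infinity, as required. For $\tau=\tau(q)$, Lemma \ref{lem.tune} gives
\[ q^{k+1}\asymp D^{2\delta}. \]

By Lemma \ref{lem.coding} and \eqref{eq.weights}, we can fix $\varepsilon>0$, independent of $q$, such that outside a set of measure $2^{1-i}$ the reduced word $w(\xi)$ has the form $\gamma\alpha w'$, with $\gamma\in\mathcal F$, $\alpha\in L$ and $|\alpha|>\varepsilon$. Consider such a point $\xi$, and any $\beta\in L$ with $|\beta|\leq\varepsilon/2$. Apply \eqref{eq.pass} to the words $\gamma\alpha w'$ and $(\beta^{-1}\alpha)w'$. It shows that the rays from $o$ and from $\gamma\beta o$ to $\xi$ both pass within distance $C_0$ of $\gamma\alpha o$. Since $\Psi(\beta^{-1}\alpha)\asymp\Psi(\alpha)$, we deduce from \eqref{eq.length} that
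\[ b_\xi(\gamma\beta o,o)=\|\beta^{-1}\alpha\|-\|\gamma\alpha\|+O(1)=O(1),\qquad e^{\|\gamma\beta\|/2}\lesssim D. \]
There are $\gtrsim q^{k+1}$ such $\beta$. Let $\kappa\in K$ satisfy $\kappa^-=\xi$. By Lemma \ref{lem.hit}, there is $R\asymp D$ such that, in the chart of $\kappa$, we have found $\gtrsim R^{2\delta}$ points of $\Gamma o$ at height $\asymp1$ above $B_R$.

Now let
\[ f(\Gamma g)=\sum_{\gamma\in\Gamma}e^{-(2n+1)d(go,\gamma o)}. \]
If $\|\kappa a_th\|\leq r$, then $|t|\leq r$ and $|h|\lesssim e^r$. So the lift of $\BR$ gives mass $O(e^{2nr})$ to $\{\|g\|\leq r\}$, and $f$ is $\BR$-integrable. We have just shown that
\[ \int_{B_R}f(\Gamma\kappa h)\dd h\gtrsim R^{2\delta}. \]
Since $2\delta>k$, we may choose $q$ so large that $R\geq i$ and this integral is at least $iR^k$. By the Borel-Cantelli lemma,
\[ \limsup_{R\to\infty}R^{-k}\int_{B_R}f(xh)\dd h=\infty \]
for $x=\Gamma\kappa$ and $\tilde\mu$-almost every $\kappa$. This property of $x$ is $AN$-invariant, because $f(xa_t)\asymp f(x)$ for fixed $t$. It therefore holds $\BR$-almost everywhere. By Lemma \ref{lem.growth} and Corollary \ref{cor.alternative}, $\BR$ is $U$-ergodic. \qed

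\subsection{Dissipative examples at the critical exponent}\label{ss.dissipative}

We prove parts 1 and 3 of Theorem C. Let $\delta=k$.

Let $Y\subsetneq\Hr^{n+1}$ be a totally geodesic subspace of dimension $k+1$. By \cite{Millson}, there is a closed oriented hyperbolic manifold $\Delta\backslash Y$ containing a non-separating, two-sided, totally geodesic closed hypersurface. We view $\Delta$ as a subgroup of $G$. It is torsion-free and has a non-empty domain of discontinuity in $\partial\Hr^{n+1}$. After a conjugation, it is therefore carried by $H'$.

The hypersurface defines an infinite cyclic cover, which is a chain of compact blocks with totally geodesic boundary. Let $L^{(q)}\subset\Delta$ be the fundamental group of the union of the blocks numbered $-q,\dots,q$. It has a non-empty domain of discontinuity in the $k$-sphere bounding $Y$, so $P(L^{(q)})<\infty$. The Poincar\'e series of an infinite cyclic cover of a closed hyperbolic $(k+1)$-manifold diverges at $k$ \cite{Rees}. Hence $P(L^{(q)})\to\infty$, and the construction of section \ref{ss.construction} applies.

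Fix $v_0\in Y$, and put $v=g_\tau v_0$. The group $L=L_\tau^{(q)}$ has the following properties.
\begin{enumerate}
\item[(a)] The points $\alpha v$, $\alpha\in L$, lie in $g_\tau Y$ and have mutual distances $\gtrsim1$.
\item[(b)] We have $d(o,v)=\tau+O(1)$ and, for $\alpha\neq e$, $\|\alpha\|=2\tau+d(v,\alpha v)+O(1)$. Hence $[o,\alpha o]$ passes within bounded distance of $v$ and of $\alpha v$.
\item[(c)] For every $s$, the sum of $e^{-k\|\alpha\|}$ over the $\alpha\neq e$ with $s\leq\|\alpha\|\leq s+1$ is $O(e^{-2k\tau})$.
\end{enumerate}
Here (a) holds because $\Delta$ is discrete and torsion-free, (b) follows from \eqref{eq.slide}, and (c) follows from (a), (b) and the volume growth of $Y$.

\begin{lemma}\label{lem.miss}
Let $\kappa\in K$ be such that $\xi=\kappa^-$ is $i$-regular. Then
\[ \Prob\{\theta\ ;\ d(\kappa\theta Uo,\gamma o)\leq i\text{ for some }\gamma\in\Gamma_{i+1}\setminus\Gamma_i\} \]
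tends to $0$ as $q\to\infty$, uniformly in $\kappa$.
\end{lemma}

\begin{proof}
We work in the chart of $\kappa$, and ``near'' means ``within bounded hyperbolic distance of''. By Lemma \ref{lem.hit}, only those $\gamma$ with $|b_\xi(\gamma o,o)|\leq i$ matter. Write $\gamma=w_1\gamma'$ and $w(\xi)=w_1w'$, where $w_1$ is the longest common prefix of the two reduced words. There are at most $J+1$ possibilities for $w_1$, so we may fix it.

\medskip
\emph{Case 1: $\gamma'$ and $w'$ do not both begin with a letter of $L$.}
Either the word $\gamma'^{-1}w'$ is reduced, or it becomes reduced after merging two letters of $\Gamma_i$, the second of which is in $\mathcal F$. In both situations \eqref{eq.pass} shows that the ray $[\gamma o,\xi)$ passes near $w_1o$. So does $[o,\xi)$. As $b_\xi(\gamma o,o)$ is bounded, we get
\[ \|\gamma'\|=\|w_1\|+O(1),\qquad\|\gamma\|=2\|\gamma'\|+O(1). \]
Also $\|\gamma\|\geq2\tau-O(1)$, since $\gamma$ has a letter in $L$. By Lemma \ref{lem.hit}, the probability contributed by this case is $\lesssim\sum e^{-k\|\gamma'\|}$. The sum is over those $\gamma'\in\Gamma_{i+1}$ for which $\|\gamma'\|$ lies in a fixed interval of bounded length and is at least $\tau-O(1)$.

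The terms with $\gamma'\in\Gamma_i$ belong to a tail of the convergent series $P(\Gamma_i)$, so their sum tends to $0$. Any other $\gamma'$ is a reduced word $w_2\alpha w_3$ with $\alpha\in L\setminus\{e\}$, and $\|\gamma'\|=\|w_2\|+\|\alpha\|+\|w_3\|+O(1)$. Summing first over $\alpha$ and using (c), we see that these terms contribute $O(Q^2e^{-2k\tau})$.

\medskip
\emph{Case 2: $\gamma'=\alpha\gamma''$ and $w'=\alpha_0w''$, where $\alpha\neq\alpha_0$ are letters of $L$.}
Here we use the fact that $Y$ is totally geodesic. Put $v_\alpha=w_1\alpha v$. By \eqref{eq.pass}, the segment $[o,\gamma o]$ passes near $w_1o$ and $w_1\alpha o$, and the ray $[\gamma o,\xi)$ passes near $w_1\alpha o$ and $w_1\alpha_0o$. By (b), both pass near $v_\alpha$. From (b) and $\|\alpha\gamma''\|=\|\alpha\|+\|\gamma''\|+O(1)$ we also get
\[ d(v_\alpha,\gamma o)=\log\rho+O(1),\qquad\text{where }\rho=e^{\tau+\|\gamma''\|}. \]
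The ray $[\gamma o,\xi)$ is vertical and starts at height $\asymp1$, so $v_\alpha$ is near $(y_\gamma,\rho)$. The segment $[o,\gamma o]$ thus reaches height $\gtrsim\rho$, which forces $|y_\gamma|\gtrsim\rho$ once $\tau$ is large.

Let $\Sigma\subset N$ be the boundary at infinity of $w_1g_\tau Y$. It is a $k$-sphere of radius $R_0$, or a $k$-plane, in which case we put $R_0=\infty$. Since $v_\alpha$ lies in $w_1g_\tau Y$, we have $d(y_\gamma,\Sigma)\lesssim\rho$. Let $y_*$ be a point of $\Sigma$ closest to $0$, and let $V$ be the $k$-dimensional linear subspace parallel to the tangent space of $\Sigma$ at $y_*$. None of $\Sigma$, $y_*$, $V$ depends on $\alpha$ or $\gamma''$. We have
\begin{equation}\label{eq.range}
\rho+|y_*|\lesssim|y_\gamma|\lesssim\rho+|y_*|+R_0.
\end{equation}

Fix $\gamma''$. For $R\gtrsim\rho$, the part of $\Sigma$ within distance $O(R)$ of $0$ can be covered by $O((R/\rho)^k)$ balls of radius $\rho$. By (a), there are therefore $O((R/\rho)^k)$ letters $\alpha$ with $|y_\gamma|\leq2R$. By Lemma \ref{lem.hit}, each dyadic range $R\leq|y_\gamma|\leq2R$ contributes a probability $O(\rho^{-k})$. By \eqref{eq.range}, those $\gamma$ for which
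\[ |y_\gamma|\leq e^\tau(\rho+|y_*|)\qquad\text{or}\qquad|y_\gamma|\geq e^{-\tau}R_0 \]
occupy $O(\tau)$ dyadic ranges. After summing over $\gamma''$, they contribute $O(\tau e^{-k\tau}Q)$.

Consider any remaining $\gamma$. Every $y\in\Sigma$ satisfies $d(y-y_*,V)=|y-y_*|^2/2R_0$. Hence
\[ d(y_\gamma,V)\lesssim\rho+|y_*|+|y_\gamma|^2/R_0\lesssim e^{-\tau}|y_\gamma|, \]
and moreover $|y_\gamma|\geq e^\tau$. If $d(y_\gamma,U_\theta)\leq e^i$, it follows that $U_\theta$ contains a unit vector within distance $O(e^{-\tau})$ of $V$. This last event does not depend on $\gamma$, and its probability does not depend on $V$. As $\tau\to\infty$, that probability tends to $\Prob\{U_\theta\cap V\neq0\}$, which is zero because $m+k=n$.
\end{proof}

\begin{proof}[Proof of parts 1 and 3 of Theorem C]
At stage $i$, take $q$ so large that the probability in Lemma \ref{lem.miss} is at most $2^{-i}$, and that Lemma \ref{lem.BMS} applies. By the Borel-Cantelli lemma, for $\tilde\mu$-almost every $\kappa$ and all large $i$, the set $\kappa Uo$ stays at distance more than $i$ from every point of $(\Gamma_{i+1}\setminus\Gamma_i)o$.

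By Lemma \ref{lem.coding}, for each $i$ the point $\kappa^-$ almost surely lies in $\gamma(\overline{H'}\cup\overline{H''})$ for some $\gamma\in\Gamma_i$, where $H',H''$ are the half-spaces of stage $i$. As $\Gamma_io\subset\gamma H_i^c$, it is not a limit point of $\Gamma_i$. A bounded neighbourhood of $\kappa Uo$ accumulates at infinity only at $\kappa^-$, so it contains finitely many points of $\Gamma_io$. Altogether, it contains finitely many points of $\Gamma o$. Thus $\Gamma\kappa U$ is divergent for almost every $\kappa$, and $\BR$ is totally $U$-dissipative. This proves part 1.

For part 3, take the group just constructed in the case $k=n-1$. Its exponent $n-1$ exceeds $n-m$ for every $m\geq2$. By Lemma \ref{lem.BMS}, its BMS measure is totally dissipative with respect to every proper subspace of $N$.
\end{proof}

\end{document}
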